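\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{An elementary proof that rationality does not specialize
among terminal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

A complex variety is {\it rational} if its function field is purely
transcendental over $\C$, and {\it stably rational} if its product with
some projective space is rational. Must a limit of rational projective
varieties be rational? The answer depends on the singularities allowed.
It is yes for smooth families, by Kontsevich and Tschinkel \cite{KT}.
It is also yes for klt varieties of dimension at most 3, by work of
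de Fernex and Fusi \cite{DFF} and Hacon and
M\textsuperscript{c}Kernan \cite{HM}.

Totaro showed that the answer is no for terminal varieties of each
dimension at least 5, and for canonical 4-folds \cite{Totaro}. He deformed
the cone over a smooth quartic that is not stably rational to rational
quartics. Perry obtained terminal 4-folds, and with them all of Totaro's
theorem, from the cone over a smooth quartic double solid \cite{Perry}.
A very general cubic 3-fold would now serve as well, by the theorem of
Engel, de Gaay Fortman, and Schreieder \cite{EGS}.

Each of these arguments rests on two hard theorems. One says that the smooth
base of the cone is not stably rational
\cite{CTP, EGS, Totarohyper, Voisin}; this is proved by degeneration and
the theory of algebraic cycles. The other says that terminal or canonical
singularities are preserved by small deformations
\cite{Kawamata, Nakayama}.

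In this paper, we give a proof that needs neither. The point is that the
base of the cone does not have to be smooth. Perry quotes Voisin's theorem
\cite{Voisin}, which is proved by degenerating to the nodal double solid of
Artin and Mumford \cite{AM}. We take the cone over an Artin--Mumford solid
itself, with an equation chosen so that everything can be checked by hand.
Irrationality then comes down to Legendre's descent for conics, and
terminality to blowing up a point and some lines. The proof is
self-contained, apart from basic tools such as the theorems of B\'ezout
and Bertini.

The ingredients are old. The pencil is Totaro's, in the form used by Perry.
Building a quartic from two cubics tangent to a conic is the idea of Artin
and Mumford, and studying it by valuations is the method of
Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. Our contribution is the
shortcut just described and the explicit equations.

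\section{The example}

\begin{theorem}
\label{main}
For each $n\geq 4$, there is a flat projective morphism
$X\to A^1_{\C}$ whose fibers $X_t$ are $n$-dimensional varieties with
terminal singularities, such that $X_t$ is rational for every $t\neq 0$
and $X_0$ is not stably rational.
\end{theorem}

Terminal singularities are canonical, so this contains both assertions of
Totaro's theorem, as well as Perry's. For $n=4$, the fiber $X_0$ will be
the double cover of $\P^4=\{[x,y,z,u,s]\}$ with equation
$$w^2=(y^2-xz)u^2+2xyzu+xy^2z+z^4-x^4.$$

\begin{proof} (Theorem \ref{main})

We first recall two classical facts about conics, with their proofs.
Let $F$ be a field containing $\C$, and let $\alpha,\beta\in F^*$. The
nonzero elements $p^2-\alpha q^2$ with $p,q\in F$ form a group, the group
of {\it $\alpha$-norms}. It contains the squares, and it is all of $F^*$
if $\alpha$ is a square. Call the pair $(\alpha,\beta)$ {\it split} if
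$\beta$ is an $\alpha$-norm. Equivalently, $p^2=\alpha q^2+\beta r^2$ has a
nonzero solution in $F$; so the condition is symmetric.

Let $v\colon F^*\to\Z$ be a valuation, not necessarily surjective. It
vanishes on the divisible group $\C^*$, so its residue field $\kappa$
contains $\C$. Define
$$\partial_v(\alpha,\beta)=
\text{the class of }\alpha^{v(\beta)}/\beta^{v(\alpha)}
\text{ in }\kappa^*/(\kappa^*)^2 .$$
This is symmetric, and multiplicative in each entry. It equals 1 if both
entries are units, or if one entry is a unit that reduces to a square.
Call $(\alpha,\beta)$ {\it unramified} if $\partial_v(\alpha,\beta)=1$ for
all $v$.

A split pair $(\alpha,p^2-\alpha q^2)$ is unramified. This is clear if
$pq=0$. Otherwise the pair has the form $(\epsilon,1-\epsilon)$ up to
squares. Then both entries are units, or one reduces to 1, or they have the
same negative valuation and their ratio reduces to $-1$; in each case
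$\partial_v=1$. It follows that multiplying $\beta$ by an $\alpha$-norm
changes neither $\partial_v(\alpha,\beta)$ nor whether $(\alpha,\beta)$ is
split.

The first lemma is a case of the vanishing of the unramified Brauer group
of a stably rational variety \cite{CTO}. The proof is Legendre's descent,
as in \cite[Chapter IV]{Serre}, with polynomials in place of integers.

\begin{lemma}
\label{legendre}
In the function field $F$ of a stably rational complex variety, every
unramified pair is split.
\end{lemma}

\begin{proof}
We first treat rational varieties by induction on the dimension, the case
$F=\C$ being clear. Let $F=k(T)$, where the lemma holds for $k$. If it fails
for $F$, choose a counterexample with $\alpha,\beta\in k[T]$ and
$\deg\alpha+\deg\beta$ minimal. Then $\alpha$ and $\beta$ are squarefree,
and we can assume that $\deg\alpha\leq\deg\beta$.

Suppose that $\deg\beta>0$. Since the pair is unramified, $\alpha$ is a
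square (possibly zero) modulo each prime factor of $\beta$. By the Chinese
remainder theorem, $p^2-\alpha=\beta\gamma$ for some $p,\gamma\in k[T]$ with
$\deg p<\deg\beta$. Here $\gamma\neq 0$ because $\alpha$ is not a square,
and $\deg\gamma<\deg\beta$. As $\gamma/\beta$ is an $\alpha$-norm,
$(\alpha,\gamma)$ is a smaller counterexample, which is impossible.

So $\alpha,\beta\in k^*$. Each valuation of $k$, with residue field
$\kappa$, extends to $k(T)$ with residue field $\kappa(T)$: take the least
valuation of the coefficients of a polynomial. Nonsquares in $\kappa$ remain
nonsquares in $\kappa(T)$. Hence the pair is unramified over $k$, and so it
is split, a contradiction.

In general, some $F(T_1,\ldots,T_m)$ is purely transcendental over $\C$.
An unramified pair in $F$ stays unramified in that field, as one sees by
restricting valuations. So $p^2=\alpha q^2+\beta r^2$ has a nonzero solution
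in $F[T_1,\ldots,T_m]$. Evaluate it at a point of $F^m$ where it does not
vanish.
\end{proof}

The second lemma is due to Witt \cite{Witt}.

\begin{lemma}
\label{witt}
Let $K$ be a field containing $\C$, let $\alpha,\beta,\delta\in K^*$, and
let $L$ be the function field of the conic $p^2-\alpha q^2=\delta$ over $K$.
If $(\alpha,\beta)$ is split over $L$, then $(\alpha,\beta)$ or
$(\alpha,\beta\delta)$ is split over $K$.
\end{lemma}

\begin{proof}
We can assume that $K'=K(\sqrt{\alpha})$ is not $K$. Then
$L\otimes_K K'=K'(T)$, where $T=p+q\sqrt{\alpha}$ has conjugate
$\bar T=\delta/T$. Conjugation permutes the closed points of $\P^1_{K'}$,
exchanging $0$ and $\infty$. Write $\beta=\varphi\bar\varphi$ with
$\varphi\in K'(T)$. Conjugation sends $\dv\varphi$ to its negative, so
$\dv\varphi=D-\bar D$ for some divisor $D$. Like any divisor on the line,
$D$ has the form $j[0]+\dv\psi$. Thus $\varphi=\lambda T^j\psi/\bar\psi$
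with $\lambda\in K'$, and $\beta=\lambda\bar\lambda\,\delta^j$.
\end{proof}

We now construct the example. Define forms on $\P^2$ by
\begin{gather*}
a=y^2-xz,\qquad b=xyz,\qquad c=xy^2z+z^4-x^4,\\
g=x^3-az,\qquad h=z^3+ax.
\end{gather*}
Since $xz+a=y^2$, we have $gh=xy^2z(xz-a)+a(x^4-z^4)=b^2-ac$. So the
quartic form $f=au^2+2bu+c$ on $\P^3=\{[x,y,z,u]\}$ satisfies
\begin{equation}
\label{square}
af=(au+b)^2-gh.
\end{equation}
The curves $g=0$ and $h=0$ are the smooth cubics $y^2z=x^3+xz^2$ and
$y^2x=x^2z-z^3$. Since $xg+zh=x^4+z^4$, both contain the eight points
$[x,y,1]$ with $x^4=-1$ and $y^2=x^3+x$. Both also contain $[0,1,0]$.
By B\'ezout's theorem, they meet transversely, in just these nine points.
Finally,
\begin{equation}
\label{tangent}
xg\equiv x^4\quad\text{and}\quad zh\equiv z^4\pmod a.
\end{equation}
In particular, $a$, $xg$, and $zh$ have no common zero in $\P^2$.

The surface $S=\{f=0\}\subset\P^3$ has only nodes (ordinary double points)
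as singularities. Indeed, $[0,0,0,1]$ is a node, with tangent cone $a=0$.
At any other singular point, $\partial f/\partial u=2(au+b)$ vanishes, so
$gh$ vanishes to order at least 2, by \eqref{square}. Then $[x,y,z]$ is one
of the nine points, and $a\neq 0$ there. So $g$, $h$, and $au+b$ are local
coordinates on $\P^3$, and \eqref{square} exhibits a node.

\begin{lemma}
\label{irrational}
The double cover $Y$ of $\P^3$ given by $w^2=f$ is not stably rational.
\end{lemma}

\begin{proof}
View forms in $x,y,z$ as elements of $K=\C(\P^2)$ by setting one of the
three coordinates equal to 1. For forms of even degree, changing this
choice of chart only multiplies the result by a square. By \eqref{square},
$L=\C(Y)$ is the function field over $K$ of the conic
$$p^2-aw^2=gh,\qquad\text{where }p=au+b.$$
By Lemma \ref{legendre}, it suffices to show that the pair $(a,xg)$ in $L$
is unramified and not split.

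The product $xg\cdot zh=(y^2-a)(p^2-aw^2)$ is an $a$-norm in $L$. So
$\partial_v(a,xg)=\partial_v(a,zh)$ for every valuation $v$ of $L$. Given
$v$, choose the chart so that $x,y,z$ lie in the valuation ring.
Suppose that one of $xg$ and $zh$ is a unit. Then either $a$ is also a
unit, or the given unit reduces to a square by \eqref{tangent}. Either way,
$\partial_v=1$. If neither is a unit, then $[x,y,z]$ reduces to a common
zero of $xg$ and $zh$. These forms are coprime, so that zero is a complex
point, and we have seen that $a$ does not vanish there. Thus $a$ reduces to
an element of $\C^*$, which is a square, and again $\partial_v=1$.
So the pair is unramified.

If it were split over $L$, then $(a,xg)$ or $(a,xh)$ would be split over
$K$, by Lemma \ref{witt}. But both are ramified over $K$. For the first,
take the order of vanishing along $g=0$, in the chart $z=1$. Then
$\partial_v(a,xg)$ is the class of $a=x^3$ in the field
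$\C(x)(\sqrt{x^3+x})$. This is not a square, because neither $x^3$ nor
$x^3(x^3+x)$ is a square in $\C(x)$. For the second, use the curve $h=0$ and
the chart $x=1$. We get the class of $a=-z^3$ in $\C(z)(\sqrt{z-z^3})$,
which is not a square for the same reason.
\end{proof}

By Bertini's theorem, there is a smooth cubic surface
$\{e(x,y,z,u)=0\}$ that avoids the nodes of $S$ and meets $S$ transversely.
Let $X$ be the double cover of $\P^4\times A^1$ given by
$$w^2=f(x,y,z,u)+t\,s\,e(x,y,z,u),$$
where $t$ is the coordinate on $A^1$. It is finite and flat over
$\P^4\times A^1$, hence projective and flat over $A^1$. For $t\neq 0$, we
can set $z=1$ and solve for $s$, so $X_t$ is rational, with function field
$\C(x,y,u,w)$. The function field of $X_0$ is $\C(Y)(s)$, so $X_0$ is not
stably rational, by Lemma \ref{irrational}.

It remains to see that the fibers are terminal. We use a standard kind of
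discrepancy computation; compare \cite[Proposition 5.20]{KM}.

\begin{lemma}
\label{terminal}
Let $V$ be a double cover of a smooth variety $M$, branched along a reduced
divisor $B\neq 0$. Let $\mu\colon M'\to M$ be a proper birational morphism,
an isomorphism over $M-\Sing B$, such that $M'$ is smooth, $\mu^{-1}(B)$ has
simple normal crossings, and $\mu^{-1}(\Sing B)$ is a union of prime
divisors $E_i$. Let $d_i$ and $m_i$ be the coefficients of $E_i$ in
$K_{M'/M}$ and in $\mu^*B$. If $2d_i>m_i$ for all $i$, then $V$ is terminal.
\end{lemma}

\begin{proof}
Locally, $V$ is a hypersurface $w^2=\theta$, where $\theta$ defines $B$. It
is singular only over $\Sing B$, hence normal. Its canonical sheaf is
generated by $\omega=\eta/w$, where $\eta$ generates $K_M$. We must show
that $\ord_D\omega>0$ for every exceptional prime divisor $D$ over $V$.
Smooth varieties are terminal, so we can assume that $D$ maps into
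$\Sing B$. Then the image of $D$ in $M'$ lies in some $E_i$.

At a point of that image, choose local coordinates $\xi_1,\ldots,\xi_n$ on
$M'$ such that $E_i=\{\xi_1=0\}$ and
$\mu^{-1}(B)\subset\{\xi_1\cdots\xi_n=0\}$. Then
$$\omega=\varphi\,\frac{d\xi_1}{\xi_1}\wedge\cdots\wedge
\frac{d\xi_n}{\xi_n},
\qquad \varphi^2=(\text{unit})\cdot\xi_1^{r_1}\cdots\xi_n^{r_n},$$
with $\varphi\in\C(V)$. Here $r_1=2d_i+2-m_i\geq 3$, and likewise
$r_j\geq 3$ whenever $\{\xi_j=0\}$ is exceptional. The other $r_j$ are 1 or
2, because $B$ is reduced. So $2\ord_D\varphi\geq 3$, that is,
$\ord_D\varphi\geq 2$. If $\pi$ is a uniformizer along $D$, then each
$d\xi_j/\xi_j$ is an integer multiple of $d\pi/\pi$ plus a form regular at
the generic point of $D$. So their wedge product has at most a simple pole
along $D$, and $\ord_D\omega\geq 1$.
\end{proof}

Apply this to the branch divisor $B_t=\{f+tse=0\}$ in $M=\P^4$. Write
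$o=[0,0,0,0,1]$.

Let $t\neq 0$. At a singular point of $B_t$ other than $o$,
differentiating in $s$ would give $e=0$, and then $f=0$ and $df+ts\,de=0$,
contrary to the choice of $e$. At $o$, the projectivized tangent cone is
the smooth cubic surface $e=0$. So we can take $\mu$ to be the blow-up of
$o$, with $(d_i,m_i)=(3,3)$.

For $t=0$, the divisor $B_0$ is the cone over $S$, and its singular locus
consists of the lines from $o$ to the nodes. Blow up $o$, and then the
strict transforms of these lines. The result is a $\P^1$-bundle over the
blow-up of $\P^3$ at the nodes. The inverse image of $B_0$ consists of a
section and the part of the bundle over the total transform of $S$, so it
has simple normal crossings. We have $(d_i,m_i)=(3,4)$ for the point and
$(2,2)$ for each line.

In all cases $2d_i>m_i$. So every $X_t$ is terminal, which proves the
theorem for $n=4$. For larger $n$, use $X\times\P^{n-4}$. Lemma
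\ref{terminal} applies to $M=\P^4\times\P^{n-4}$ with the same numbers. The
fibers over $t\neq 0$ are still rational, and the fiber over 0 is still not
stably rational.
\end{proof}

\end{document}
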